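# Finitary axiomatizations of the Łukasiewicz, product and Abelian modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite axiomatization of infinite-valued Łukasiewicz modal logic over Kripke frames, answering a question of Diaconescu, Metcalfe and Schnüriger. We also show that deleting the infinitary rule from the Hansoul–Teheux calculus makes it incomplete. The same method gives finite axiomatizations of Abelian and product modal logic. For $[0,1]$-valued accessibility relations, we axiomatize the Łukasiewicz and product logics by explicit families of finitary rules, and prove that finitely many axioms do not suffice.

## 1. Introduction

### Previous results

Hansoul and Teheux [10, 11] axiomatized Łukasiewicz modal logic over ordinary ("crisp") Kripke frames. In the infinite-valued case, their calculus has a rule with infinitely many premises. Diaconescu, Metcalfe and Schnüriger [6, §2.3] asked:

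> Is there an elegant axiomatization containing only finitary rules, obtained perhaps by removing the infinitary rule above?

As a first step they introduced Abelian modal logic and axiomatized its fragment without $\wedge,\vee$. Metcalfe and Tuyt [13] axiomatized the S5 version. The lack of explicit finitary axiomatizations for both basic logics is recorded again in [7]. The 2026 completeness theorem of Jankovec and Poiger [12] for pointed Abelian modal logic also uses an infinitary rule.

Crisp product modal logic was axiomatized in [17], using an expanded language and infinitary rules. Bou, Esteva, Godo and Rodríguez [1] treated many-valued accessibility relations over finite algebras and left the standard Łukasiewicz algebra open. For Gödel logic, the third basic continuous t-norm logic, finite axiomatizations are known for both kinds of frame [2, 14]. Validity in the Łukasiewicz, Abelian and product modal logics is decidable [9, 6, 18], but decidability does not settle finite axiomatizability.

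### The logics

Łukasiewicz and product formulas use $\cdot,\to,\wedge,\vee,\top,\bot,\Box$. Product formulas also have a primitive $\Diamond$. We put $\neg\varphi=\varphi\to\bot$ and, in the Łukasiewicz case, $\varphi\oplus\psi=\neg\varphi\to\psi$. On $[0,1]$, the connective $\cdot$ is $\max(0,x+y-1)$ or $xy$, respectively, and $\to$ is its residuum.

A *model* consists of a nonempty set $W$, a map $R:W^2\to[0,1]$, and a valuation $V$. The valuation respects the propositional connectives at each world and satisfies
$$V(w,\Box\varphi)=\inf_v\bigl(R(w,v)\to V(v,\varphi)\bigr),\qquad V(w,\Diamond\varphi)=\sup_v R(w,v)\cdot V(v,\varphi).$$
The model is *crisp* if $R$ takes values in $\{0,1\}$. A formula is *true* at a world if its value there is $1$.

Abelian modal logic [6] uses $\cdot,\to,\wedge,\vee,0,\Box$ over $\mathbb R$, with $x\cdot y=x+y$ and $x\to y=y-x$. Frames are crisp and valuations of variables are bounded. The box is the infimum over successors, with $\inf\emptyset=0$. Here "true" means "$\ge0$".

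### The calculi

Each calculus extends a *base calculus*. This consists of the usual finite propositional calculus [6, 8], necessitation, and the rule $p\to q\,/\,\heartsuit p\to\heartsuit q$ for each primitive modality $\heartsuit$. All axioms and rules are schemes.

**KA**, for Abelian models, has three further axioms:

- (K) $\Box(p\to q)\to(\Box p\to\Box q)$
- (M) $(\Box p\wedge\Box q)\to\Box(p\wedge q)$
- (D) $\Box(p\cdot p)\to(\Box p\cdot\Box p)$

**KŁᶜ**, for crisp Łukasiewicz models, has (K), (M), (D) and:

- (D⊕) $\Box(p\oplus p)\to(\Box p\oplus\Box p)$
- (S) $(\Box p\oplus\Box q)\to\Box(p\oplus q)$

**KΠᶜ**, for crisp product models, has (K), (M), (D) and:

- (N◇) $\neg\Diamond\bot$
- (M◇) $\Diamond(p\vee q)\to(\Diamond p\vee\Diamond q)$
- (K◇) $\Box(p\to q)\to(\Diamond p\to\Diamond q)$
- (D◇) $(\Diamond p\cdot\Diamond p)\to\Diamond(p\cdot p)$
- (S◇) $\Diamond(p\cdot q)\to(\Diamond p\cdot\Diamond q)$
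- (FS) $(\Diamond p\to\Box q)\to\Box(p\to q)$
- (Cr) $\Box(p\vee q)\to(\Box p\vee\Diamond q)$

The last two are the Fischer Servi and Dunn axioms, also used in [14].

**KŁ**, for all Łukasiewicz models, has (M) and, for $n\ge1$ and $k\in\mathbb Z$, the rule
$$\frac{j_{n,k}(p_1,\dots,p_n,q)}{j_{n,k}(\Box p_1,\dots,\Box p_n,\Box q)}.\tag{J}$$
Here $j_{n,k}$ is a propositional formula, supplied by McNaughton's theorem [4], whose value is $1+nq-\min(n,\sum p_i+k)$ truncated to $[0,1]$. It is true exactly when $\min(n,\sum p_i+k)\le nq$. Thus (J) is a form of Jensen's inequality.

**KΠ**, for all product models, has (M), (N◇), (M◇) and, for $n=k+l\ge1$, the rules
$$\frac{(q_1\cdots q_l\to p_1\cdots p_k)\to s^n}{(\Diamond q_1\cdots\Diamond q_l\to\Box p_1\cdots\Box p_k)\to(\Box s)^n},\tag{J□}$$
$$\frac{s^n\,p_1\cdots p_k\to q_1\cdots q_l}{(\Diamond s)^n\,\Box p_1\cdots\Box p_k\to\Diamond q_1\cdots\Diamond q_l}.\tag{J◇}$$
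Empty products are $\top$.

### New results

Write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma$ and the theorems of the calculus by propositional rules. Write $\Gamma\models\varphi$ if, in every model of the corresponding class, $\varphi$ is true at each world where $\Gamma$ is true.

**Theorem 1.** For each of the five calculi and every finite $\Gamma$, we have $\Gamma\vdash\varphi$ if and only if $\Gamma\models\varphi$. In particular, the Abelian, crisp Łukasiewicz and crisp product modal logics are finitely axiomatizable.

Finiteness of $\Gamma$ is already necessary for the propositional logics. There is no analogue for global consequence in the crisp Łukasiewicz and product logics, which is not recursively axiomatizable [16].

Call a rule with finitely many premises *sound* if, in every model where its premises are true at all worlds, its conclusion is true at all worlds. Axioms are rules without premises.

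**Theorem 2.**

(a) No finite set of sound rules axiomatizes the formulas valid in all Łukasiewicz models.

(b) No finite set of axioms over the base calculus axiomatizes the formulas valid in all product models, even together with finitely many of the rules (J□), (J◇).

Apart from its infinitary rule, the Hansoul–Teheux calculus consists of Łukasiewicz logic, necessitation, (K), and axioms $\Box t(p)\leftrightarrow t(\Box p)$ for certain nondecreasing unary propositional terms $t$. Let HT be this finitary calculus with *all* such terms allowed.

**Theorem 3.** HT + (S) does not prove (M), and HT + (M) does not prove (S). Hence the infinitary rule of [10, 11] is not redundant.

The derivability of (M) was explicitly left undecided in [10, §3].

### Method

Our argument shares its use of homomorphisms and doubling terms with Teheux's completeness proof for finitely-valued dynamic logic [15]. He builds a nonstandard canonical model from homomorphisms of the Lindenbaum algebra into the truth values. He controls it through the commutation of $\Box$ with the doubling terms and through the filters $\Box^{-1}u^{-1}(1)$. Filtration then makes the model standard.

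In [15], the nonstandard feature is the interpretation of iteration. Here it is the truth values, which we allow to range over non-Archimedean groups. Infinitary rules serve to eliminate infinitesimals, and we instead keep them until only finitely many inequalities matter. The main tool is a Hahn–Banach type lemma that produces witnesses exact even at infinitesimal scales.

## 2. Algebraic tools

All groups are abelian. An *ℓ-group* is lattice-ordered and an *o-group* is totally ordered. An *extension* of an o-group is an o-group containing it as an ordered subgroup. We write $g^+=g\vee0$.

For an ℓ-group $G$ and $e\ge0$, the interval $[0,e]_G$ is an MV-algebra, with $x\cdot y=(x+y-e)^+$ and $x\to y=(e-x+y)\wedge e$.

The product algebra $P(G)$ consists of $\{g\in G:g\le0\}$ and a new absorbing least element $\bot$. In it $\top=0$, and on group elements $x\cdot y=x+y$ and $x\to y=(y-x)\wedge0$. We identify $P(\mathbb R)$ with $[0,1]$ by exponentiation.

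We use four standard facts.

**(F1)** Every ℓ-group, MV-algebra or product algebra is a subdirect product of totally ordered ones. The corresponding propositional calculi are strongly complete for these chains [4, 6, 8].

**(F2)** Every MV-algebra is $[0,e]_G$ for an ℓ-group $G$ with strong unit $e$. For a chain, $G$ is an o-group [4].

**(F3)** A nontrivial product algebra in which $\neg x=\bot$ for all $x\ne\bot$ is $P(G)$ for an ℓ-group $G$. In particular, every nontrivial product chain is $P(G)$ for an o-group $G$ [5].

**(F4)** If $X$ is a finite subset of an o-group $H$, some group homomorphism $H\to\mathbb R$ preserves the sign of every element of $X$.

To see (F4), choose a basis of the free abelian group generated by $X$. The signs impose finitely many linear conditions on this basis. These are solvable in $\mathbb R$, since all nontrivial divisible o-groups are elementarily equivalent. The resulting homomorphism extends to $H$ because $\mathbb R$ is divisible.

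**Lemma 4 (Separation).** Let $G$ be an ℓ-group, $H$ an o-group, and $T$ a submonoid of $G\times H$. Call $g\in G$ *marked* if $(g,t)\in T$ for some $t>0$. Suppose that no nonempty finite meet of marked elements is $\le0$. Then there are an extension $H'$ of $H$ and an ℓ-homomorphism $h:G\to H'$ such that $h(g)\ge t$ for all $(g,t)\in T$.

*Proof.* Represent $G$ as a subdirect product of o-groups. For marked $g$, the sets of coordinates at which $g$ is strictly positive have the finite intersection property. An ultraproduct therefore gives an o-group $L$ and an ℓ-homomorphism $\pi:G\to L$ with $\pi(g)>0$ for all marked $g$. If nothing is marked, take $L=0$.

The submonoid
$$C_0=\{(\pi(g)+l,\ s-t):(g,t)\in T,\ 0\le l\in L,\ 0\le s\in H\}$$
of $L\times H$ is disjoint from $Z=\{(0,-r):r>0\}$. Indeed, $s-t<0$ forces $t>0$, and then $\pi(g)+l>0$. By Zorn's lemma, extend $C_0$ to a maximal submonoid $C$ disjoint from $Z$.

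Suppose that $z,-z\notin C$. By maximality, $c+mz\in Z$ and $c'-m'z\in Z$ for some $c,c'\in C$ and $m,m'\ge1$. Then $m'c+mc'\in C\cap Z$, a contradiction.

So $C$ totally orders $H'=(L\times H)/(C\cap-C)$. The natural map $H\to H'$ preserves order, and it is injective because $C\cap Z=\emptyset$. The natural map $L\to H'$ is an order-preserving homomorphism of chains, hence an ℓ-homomorphism. Let $h$ be its composite with $\pi$. For $(g,t)\in T$ we have $(\pi(g),-t)\in C$, which says that $h(g)\ge t$. ∎

**Lemma 5.** Let $G$ be an ℓ-group and $H$ an o-group. Suppose that $\Phi:G\to H$ satisfies
$$\Phi(x\wedge y)=\Phi(x)\wedge\Phi(y),\qquad\Phi(x+y)\ge\Phi(x)+\Phi(y),\qquad\Phi(2x)=2\Phi(x).$$
For each $a\in G$, there is an ℓ-homomorphism $h$ from $G$ to an extension of $H$ with $h\ge\Phi$ and $h(a)=\Phi(a)$.

*Proof.* The map $\Phi$ is monotone and $\Phi(0)=0$. If $m>n\ge1$ and $m$ is a power of two, then
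$$m\Phi(x)=\Phi(mx)\ge\Phi(nx)+(m-n)\Phi(x).$$
Together with superadditivity, this gives $\Phi(nx)=n\Phi(x)$.

Consider the monoid
$$T=\{(x-na,\ t):x\in G,\ n\ge1,\ t\le\Phi(x)-n\Phi(a)\}.$$
A marked element has the form $g=x-na$ with $\Phi(x)>n\Phi(a)$. Since $n(a+g^+)\ge x$, we get $\Phi(a+g^+)>\Phi(a)$. For marked $g_1,\dots,g_m$ it follows that
$$\Phi\Bigl(a+\bigl(\textstyle\bigwedge_i g_i\bigr)^+\Bigr)=\min_i\Phi(a+g_i^+)>\Phi(a).$$
Thus $\bigwedge_i g_i\not\le0$.

Lemma 4 gives $h$ with $h(x)-h(a)\ge\Phi(x)-\Phi(a)$ for all $x$. Taking $x=0$ and $x=2a$ shows that $h(a)=\Phi(a)$. Hence $h\ge\Phi$. ∎

## 3. Witnesses in the nonstandard canonical model

Fix one of the five calculi, and let $A$ be its Lindenbaum algebra. A *point over* an o-group $H$ is a homomorphism $u$ from the nonmodal reduct of $A$ to $H$, $[0,1]_H$ or $P(H)$, according to the logic. In the Łukasiewicz case, $1$ is a distinguished strictly positive element, not necessarily a strong unit. A point over $H$ is also a point over every extension of $H$.

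Given $u$, put $F(x)=u(\Box x)$ and, in the product case, $E(x)=u(\Diamond x)$. The map $F$ preserves meets. The map $E$ preserves joins and $\bot$.

A *successor* of $u$ is a pair $(v,r)$, consisting of a point and a truth value over an extension of $H$, such that for all $x\in A$,
$$r\cdot F(x)\le v(x)\qquad\text{and, in the product case,}\qquad r\cdot v(x)\le E(x).$$
For the three crisp calculi, we require $r$ to be the neutral element of $\cdot$.

**Proposition 6.** Let $u$ be a point over $H$, and let $a\in A$.

(a) In the Abelian case, and in the Łukasiewicz cases when $F(a)<1$, some successor satisfies $r\to v(a)=F(a)$.

(b) In the product cases, if $\tau\in H$ and $F(a)\le\tau<0$, some successor satisfies $r\to v(a)\le\tau$.

(c) In the product cases, if $E(a)\ne\bot$, some successor satisfies $r\cdot v(a)=E(a)$.

For KA, axioms (K), (M) and (D) show that $F$ satisfies the hypotheses of Lemma 5, which proves (a). We now treat the other calculi.

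### 3.1. The calculus KŁᶜ

The axioms give
$$F(x\cdot y)\ge F(x)\cdot F(y),\qquad F(x\oplus y)\ge F(x)\oplus F(y),\tag{1}$$
with equality when $x=y$. Since $F(\bot)=F(\bot)\oplus F(\bot)$ and $F(\bot)\le F(a)<1$, we have $F(\bot)=0$.

By (K) and necessitation, $F^{-1}(1)$ is a filter and $F$ factors through $A/F^{-1}(1)$. Write this quotient as $[0,e]_G$, with $e$ a strong unit. On the quotient, $F(x)=1$ implies $x=e$. We extend $F$ to $G$.

For $g\in G$ and $k\in\mathbb Z$, put $g_k=(g-ke)^+\wedge e$. Define $t_k$ for $t\in H$ in the same way, using $1$ for $e$. By (F1),
$$g_k\oplus g_{k+1}=g_k,\quad(g\wedge g')_k=g_k\wedge g'_k,\quad(2g)_{2k}=g_k\oplus g_k,\quad(2g)_{2k+1}=g_k\cdot g_k.\tag{2}$$
The sequence $F(g_k)$ is nonincreasing. It equals $1$ for $k\ll0$ and $0$ for $k\gg0$. By (1) and (2), $F(g_k)\oplus F(g_{k+1})\le F(g_k)$. Hence $F(g_k)=1$ or $F(g_{k+1})=0$.

Let $m$ be least with $F(g_m)<1$, and set $\Phi(g)=m+F(g_m)$. This is the unique element of $H$ such that
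$$\Phi(g)_k=F(g_k)\quad\text{for all }k.$$
It follows that $\Phi$ extends $F$ and that $\Phi(g+ke)=\Phi(g)+k$. By (2) and the equality cases of (1), $\Phi$ preserves meets and doubling. Moreover, $\Phi(g)\ge0$ implies $F(g_{-1})=1$, so $g_{-1}=e$ and $g\ge0$.

To prove $\Phi(g+g')\ge\Phi(g)+\Phi(g')$, translate by multiples of $e$ so that $0\le\Phi(g),\Phi(g')<1$. Put $x=g_0$ and $y=g'_0$. Then $g\ge x$, $g'\ge y$, $\Phi(g)=F(x)$ and $\Phi(g')=F(y)$. Since $0\le x+y\le2e$, $(x+y)_0=x\oplus y$ and $(x+y)_1=x\cdot y$, we obtain from (1)
$$\Phi(g+g')\ge\Phi(x+y)=F(x\oplus y)+F(x\cdot y)\ge F(x)+F(y).$$

Apply Lemma 5 to $\Phi$ and the class of $a$. Since $h(\pm e)\ge\pm1$, we have $h(e)=1$. Composing $h$ with the quotient map gives a point $v\ge F$ with $v(a)=F(a)$. ∎

### 3.2. The calculus KŁ

Write $A=[0,e]_G$. By (F1) and (F4), the condition for $j_{n,k}$ to be true holds in every MV-algebra. Rule (J) therefore gives, for $x_i,y\in A$,
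$$ne\wedge\Bigl(\sum_{i=1}^n x_i+ke\Bigr)\le ny\quad\Longrightarrow\quad\min\Bigl(n,\sum_{i=1}^nF(x_i)+k\Bigr)\le nF(y).\tag{3}$$
Let $T$ be the monoid of pairs
$$(g,t)=\Bigl(\sum_{i=1}^n x_i+ke-na,\ \ \sum_{i=1}^nF(x_i)+k-nF(a)\Bigr),\qquad n\ge1,\ k\in\mathbb Z,\ x_i\in A.$$
If $t>0$, apply (3) to $y=a_g:=(a+g^+)\wedge e$. Since $F(a)<1$, this gives $F(a_g)>F(a)$. If a finite meet of marked elements $g$ were $\le0$, the meet of the corresponding $a_g$ would be $a$. This is impossible because $F$ preserves meets.

Take $h$ from Lemma 4. As $T$ contains $\pm(e,1)$ and $(x-a,F(x)-F(a))$, we have $h(e)=1$ and
$$h(x)-h(a)\ge F(x)-F(a)\qquad(x\in A).$$
Taking $x=0$ gives $h(a)\le F(a)$. So $r=1-F(a)+h(a)$ lies between $0$ and $1$. Finally,
$$r\to h(x)=\min\bigl(1,\ F(a)-h(a)+h(x)\bigr)\ge F(x),$$
with equality at $x=a$. Thus $(h|_A,r)$ is the required successor. ∎

### 3.3. The product calculi

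Call a triple $(k,l,n)$ of nonnegative integers *allowed* for KΠ if $n=k+l$. For KΠᶜ, all triples are allowed.

Let $(k,l,n)$ be allowed with $n\ge1$, and let $x=x_1\cdots x_k$ and $y=y_1\cdots y_l$ in $A$. Then
$$(y\to x)\le z^n\ \Longrightarrow\ \Bigl(\prod_jE(y_j)\to\prod_iF(x_i)\Bigr)\le F(z)^n,\tag{4}$$
$$z^nx\le y\ \Longrightarrow\ E(z)^n\prod_iF(x_i)\le\prod_jE(y_j).\tag{5}$$
For KΠ these follow from the rules. For KΠᶜ, axioms (K), (K◇) and (S◇) give, for all $p,q\in A$,
$$F(p)F(q)\le F(pq),\qquad F(p)E(q)\le E(pq),\qquad E(pq)\le E(p)E(q).\tag{6}$$
The doubling axioms and the cancellation argument in Lemma 5 then give $F(z^n)=F(z)^n$ and $E(z^n)=E(z)^n$. When $F(z)$ or $E(z)$ is $\bot$, use monotonicity instead of cancellation. Now (4) follows from (FS) and (6), and (5) follows from (6).

Apply (5) to $(\neg x)^2x\le\bot$ and (4) to $(y\to\bot)\le(\neg y)^2$, both with $k=l=1$. This yields
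$$F(x)\ne\bot\Rightarrow E(\neg x)=\bot,\qquad E(y)=\bot\Rightarrow F(\neg y)=\top.\tag{7}$$

We also need the following inequality of product algebras:
$$c\le\bigl((c\to a^n)\to a\bigr)^n\qquad(n\ge1).\tag{8}$$
It suffices to check it in a chain. It is immediate if $c\le a^n$ or $a=\bot$. Otherwise, in additive notation, the right side is $\min(0,\,na+n(c-na))$, which is at least $c$.

**Step 1: deciding which elements will have value $\bot$.** The set $B=\{\neg x:x\in A\}$ is a Boolean algebra. Its elements are $\bot$ or $\top$ in every chain quotient.

For an ultrafilter $U$ of $B$, let $\bar x$ be the class of $x$ modulo the filter generated by $U$. Thus $\bar x\le\bar y$ exactly when $b\wedge x\le y$ for some $b\in U$. If $\neg x\in U$, then $\bar x=\bot$. Otherwise $\neg\bar x=\bot$. By (F3), the quotient is $P(G)$ for an ℓ-group $G$.

For part (b), choose $U$ containing the proper filter $\{b\in B:F(a\vee b)>F(a)\}$. If $\bar x\le\bar a$, then $x\le a\vee\neg b$ for some $b\in U$. Since $\neg b\notin U$, we conclude that
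$$\bar x\le\bar a\ \Longrightarrow\ F(x)\le F(a).\tag{9}$$
For part (c), choose $U$ disjoint from the proper ideal $\{b\in B:E(a\wedge b)<E(a)\}$. Then
$$\bar a\le\bar y\ \Longrightarrow\ E(a)\le E(y).\tag{10}$$

In both cases, $b\in B$ and $E(b)=\bot$ imply $b\notin U$. In (c) this is immediate. In (b), we have $F(\neg b)=\top$ by (7), so $\neg b\in U$.

Consequently, by (7), $F(x)\ne\bot$ implies $\bar x\ne\bot$. Applying this to $x=\neg y$ shows that $E(y)=\bot$ implies $\bar y=\bot$. Hence
$$Q=\{(\bar x,F(x)):F(x)\ne\bot\}\ \cup\ \{(-\bar y,-E(y)):\bar y\ne\bot\}$$
is a well-defined subset of $G\times H$. It contains $(0,0)$.

Suppose that an ℓ-homomorphism $h:G\to H'$ into an extension of $H$, and an element $r\in H'$, satisfy
$$h(g)-r\ge t\quad\text{for all }(g,t)\in Q.\tag{11}$$
Then $r\le0$. Setting $h(\bot)=\bot$ and $v(x)=h(\bar x)$ gives a successor $(v,r)$, provided that $r=0$ in the crisp case.

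**Step 2: proof of (b).** For KΠ with $\bar a=\bot$, take $h=0$ and take $r$ below all of $H$ in an extension. Then (11) holds and $r\to v(a)=\bot$.

In the remaining cases, let $T$ be the monoid of pairs
$$(g,t)=\sum_{i=1}^k(\bar x_i,F(x_i))+\sum_{j=1}^l(-\bar y_j,-E(y_j))-n(\bar a,\tau),\tag{12}$$
where the terms of the two sums lie in $Q$ and $(k,l,n)$ is allowed. For KΠᶜ with $\bar a=\bot$, use only $n=0$ and omit the last term.

Consider such a pair with $t>0$, and put $x=\prod x_i$ and $y=\prod y_j$.

- If $n\ge1$, let $a_g=((y\to x)\to a^n)\to a$. By (8) and (4), $F(a_g)^n\ge\min(0,t+n\tau)>n\tau$. Hence $F(a_g)>\tau$. Computing in $P(G)$ gives $\overline{a_g}\le\bar a+g^+$.
- If $n=0$, which occurs only for KΠᶜ, let $z_g=x\to y$. Then $\overline{z_g}=-g^+$. By (6), $F(x)E(z_g)\le E(y)$, and so $E(z_g)\le-t<0$.

Suppose that a nonempty finite family of marked elements has meet $\le0$. Let $a'$ be the meet of its elements $a_g$, and let $z$ be the join of its elements $z_g$. Empty meets and joins are $\top$ and $\bot$. Then $F(a')>\tau\ge F(a)$ and $E(z)<\top$.

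In each o-group quotient of $G$, some member of the family is $\le0$. There, either $\overline{a'}\le\bar a$ or $\bar z=\top$. Hence the class of $(a'\to a)\vee z$ is $\top$.

For KΠ we have $z=\bot$. So $\overline{a'}\le\bar a$, contradicting (9).

For KΠᶜ, choose $b\in U$ with $b\le(a'\to a)\vee z$, and put $w=(a'\to a)\vee\neg b$. Then $w\vee z=\top$, so (Cr) gives $F(w)=\top$. The class of $a'w$ is at most $\bar a$. Thus (6) and (9) give $F(a')\le F(a'w)\le F(a)$, again a contradiction.

Lemma 4 now supplies $h$. Take $r=h(\bar a)-\tau$ for KΠ, and $r=0$ for KΠᶜ. By the definition of $T$, condition (11) holds and $r\to v(a)\le\tau$.

**Step 3: proof of (c).** By (10), $\bar a\ne\bot$. Define $T$ as in (12), with last term $+n(\bar a,E(a))$. Since $(-\bar a,-E(a))\in Q$, we can increase both $l$ and $n$ by one. So every pair in $T$ has a representation with $n\ge1$.

For such a pair with $t>0$, define $x,y$ as before and put $a_g=a\cdot(a^nx\to y)$. Then $a_g^nx\le y$, so (5) gives $E(a_g)<E(a)$. Also $\overline{a_g}=\bar a-g^+$. If a finite meet of marked elements were $\le0$, the join of the corresponding $a_g$ would have class $\bar a$. This contradicts (10), since $E$ preserves joins.

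Take $h$ from Lemma 4. Let $r=E(a)-h(\bar a)$ for KΠ, and $r=0$ for KΠᶜ. Then (11) holds and $r\cdot v(a)=E(a)$. This completes the proof of Proposition 6. ∎

## 4. Proof of Theorem 1

### Soundness

The displayed axioms and the base rules follow directly from the definitions by infima and suprema. We check the Jensen rules. Assume that the premise is true everywhere, and fix worlds $w,v$. In the calculations below, variables are evaluated at $v$, and formulas beginning with a modality are evaluated at $w$.

For (J), put $d=1-R(w,v)\ge0$. Then
$$n(d+q)\ge\min\Bigl(n,\sum_i(d+p_i)+k\Bigr)\ge\min\Bigl(n,\sum_i\Box p_i+k\Bigr).$$
Truncating at $n$ and taking the infimum over $v$ gives the conclusion.

For the product rules, work multiplicatively in $[0,1]$ and put $r=R(w,v)$. We have $r\,\Box p_i\le p_i$ and $rq_j\le\Diamond q_j$.

For (J□), let $c=\prod\Diamond q_j\to\prod\Box p_i$. Since $n=k+l$, we get $r^nc\prod q_j\le\prod p_i$. The premise gives $r^nc\le s^n$. Thus $c^{1/n}\le r\to s$ for every $v$, and $c\le(\Box s)^n$.

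For (J◇), we have
$$(rs)^n\prod\Box p_i\le r^ls^n\prod p_i\le\prod(rq_j)\le\prod\Diamond q_j.$$
Now take the supremum over $v$.

### Completeness

Suppose that $\Gamma\nvdash\varphi$. Apply (F1) to $\Gamma$ together with all theorems, treating formulas that begin with a modality as atoms. This gives a point $u_0$ at which $\Gamma$ is true and $\varphi$ is not. Let $\Sigma$ be the finite set of subformulas of $\Gamma\cup\{\varphi\}$, and let $d$ be their maximal modal depth.

**Selecting a finite tree.** Start with a root labelled $u_0$. At each node $w$ of depth less than $d$, labelled $u_w$, use Proposition 6 to add one child $v$, labelled by a successor $(u_v,r_v)$, for each of the following formulas:

- each $\Box\chi\in\Sigma$ with $u_w(\Box\chi)\ne\top$ (in the Abelian case, each $\Box\chi\in\Sigma$);
- in the product cases, each $\Diamond\chi\in\Sigma$ with $u_w(\Diamond\chi)\ne\bot$.

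Add the children one at a time, always regarding $u_w$ as a point over the largest group constructed so far.

In part (b) of the proposition, take $\tau=u_w(\Box\chi)$ if this value is not $\bot$. Then $r_v\to u_v(\chi)=u_w(\Box\chi)$. If the value is $\bot$, first extend the current group $H_0$ to $\mathbb Z\times_{\rm lex}H_0$, and take $\tau=(-1,0)$, which is below all of $H_0$. Call the resulting child *special*.

The tree is finite. Let $H$ be the final group.

**Passing to real values.** Let $Y\subseteq H$ consist of $0$, the unit $1$ if present, the chosen elements $\tau$, and all $r_v$ and $u_w(\psi)$, for $\psi\in\Sigma$, that are group elements. Let $X$ be the set of sums of four elements of $Y\cup-Y$.

Call a homomorphism $\rho:H\to\mathbb R$ *faithful* if it preserves signs on $X$ and, in the Łukasiewicz cases, $\rho(1)=1$. Faithful maps exist by (F4) and rescaling. In the product cases, put $\rho(\bot)=\bot$. A faithful map preserves all comparisons between $y$ and $y'\circ y''$, where $\circ$ is a propositional connective and $y,y',y''$ are among the truth values just listed.

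Define a real-valued model whose worlds are the pairs $(w,\rho)$, with $w$ a node and $\rho$ faithful. Put an edge of weight $\rho'(r_v)$ from $(w,\rho)$ to $(v,\rho')$ when $v$ is a child of $w$ and $\rho'$ agrees with $\rho$ on $u_w[\Sigma]$. There are no other edges. For the crisp calculi, this model is crisp. Give $p\in\Sigma$ the value $\rho(u_w(p))$ at $(w,\rho)$, and give other variables a fixed value. In the Abelian and Łukasiewicz cases, use only one faithful $\rho$, so that the model is finite.

We claim that
$$V((w,\rho),\psi)=\rho(u_w(\psi))\tag{13}$$
whenever $\psi\in\Sigma$ and the depth of $w$ plus the modal depth of $\psi$ is at most $d$.

We use induction on $\psi$. Propositional steps follow from faithfulness. For $\psi=\Box\chi$, every edge from $(w,\rho)$ to $(v,\rho')$ satisfies
$$\rho'(r_v)\to\rho'(u_v(\chi))\ \ge\ \rho'(u_w(\Box\chi))=\rho(u_w(\Box\chi)).$$
This proves "$\ge$" in (13). If no child was required, the right side is $\top$ and equality follows. If the child $v$ chosen for $\Box\chi$ is not special, equality is attained at $(v,\rho)$. The argument for $\Diamond\chi$ is dual and involves no special children.

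It remains to treat a special child $v$, with associated $H_0$ and $\tau$. Let $H_1$ be the convex subgroup of $H$ generated by $H_0$. The image of $\tau$ in $H/H_1$ is strictly negative. Apply (F4) to the image of $X$ in $H/H_1$. This gives a homomorphism $\eta:H\to\mathbb R$ that vanishes on $H_0$, is nonnegative on the positive elements of $X$, and has $\eta(\tau)<0$.

For every $m\ge0$, the map $\rho_m=\rho+m\eta$ is faithful and agrees with $\rho$ on $u_w[\Sigma]$. So $(v,\rho_m)$ is a successor of $(w,\rho)$ in the model, and
$$\bigl(\rho_m(r_v)\to\rho_m(u_v(\chi))\bigr)\le\rho_m(\tau).$$
The right side tends to $-\infty$. The infimum is therefore $\bot$, as required. (Infinite families of rescaled witnesses also occur in the decidability proofs of [3, 18].)

By (13) at the root, $\Gamma$ is true and $\varphi$ is not. ∎

### The pointed case

Pointed Abelian modal logic [12] adds a constant $\mathsf f$ with value $-1$. Write $|x|=x\vee-x$.

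**Corollary 7.** The valid formulas of pointed Abelian modal logic are axiomatized by KA and the formulas expressing
$$\mathsf f\le0,\qquad|\Box p|\wedge|\Box\mathsf f-\mathsf f|=0,\qquad\Box(-\mathsf f)=-\Box\mathsf f.$$

*Proof.* These laws, taken from [12], are valid. They imply that at each point $u$, either $F$ is identically $0$ or $F(\pm\mathsf f)=\pm u(\mathsf f)$. In the first case, give the node no children. In the second, every successor $v$ satisfies $v(\mathsf f)=u(\mathsf f)$.

The construction above thus refutes any nontheorem in a finite model where $\mathsf f$ has a constant value $c\le0$. The value of the refuted formula is negative and depends continuously on $c$, so we may assume $c<0$. Divide all values by $|c|$. ∎

## 5. Proof of Theorem 2

### Part (a)

For $\delta\in[0,1]$, let $A_\delta$ be the standard MV-algebra with
$$\Box x=\min(1,\ 1-\delta+x/2).$$
A rule *holds* in $A_\delta$ if every assignment giving its premises value $1$ gives its conclusion value $1$.

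**Claim.** Each sound rule holds in $A_\delta$ for all sufficiently small $\delta>0$.

Let the rule have $m$ variables. For each subformula $\psi$ of the rule, its value $f_\psi(\delta,\mathbf x)$ in $A_\delta$ is a continuous piecewise affine function on $[0,1]^{1+m}$. Cover this cube by finitely many closed convex polytopes on which all these functions are affine.

If the claim fails, one polytope contains a sequence of counterexamples converging to a point $z=(0,\mathbf x)$. By continuity, the premises have value $1$ at $z$. Let $z_0$ be one of these counterexamples, and put
$$z_k=z+2^{-k}(z_0-z)=(\delta_k,\mathbf x_k).$$
By affinity, the premises have value $1$ at every $z_k$.

Form a model on $\mathbb N$ with valuation $\mathbf x_k$ at $k$, with $R(k,k+1)=\delta_k$, and with $R=0$ elsewhere. We show by induction on $\psi$ that $V(k,\psi)=f_\psi(z_k)$ for all $k$.

Only the case $\psi=\Box\chi$ needs an argument. Write $f_\chi(z_k)=\alpha+2^{-k}\beta$, where $\alpha=f_\chi(z)\ge0$. Then
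$$V(k,\Box\chi)=\min(1,\ 1-\delta_k+\alpha+2^{-k-1}\beta),$$
$$f_{\Box\chi}(z_k)=\min(1,\ 1-\delta_k+\alpha/2+2^{-k-1}\beta).$$
These agree if $\alpha=0$. If $\alpha>0$, the second expression is $1$ for all large $k$. It is affine in $2^{-k}$, so it is $1$ for all $k$. The first expression is then also $1$.

The premises are therefore true throughout the model, while the conclusion fails at $0$. This contradicts soundness and proves the claim.

It follows that all theorems of a finite sound calculus hold in $A_{1/n}$ for large $n$. Let $n.\psi$ denote the $n$-fold $\oplus$-sum. For $n\ge2$, put
$$\psi_n=p\vee\neg\bigl((n-1).p\bigr),\qquad\theta_n=\Box\psi_n\vee n.(\Box\psi_n\cdot\neg\Box\bot).$$
The value of $\psi_n$ is always at least $1/n$. Thus in every model, $\Box\psi_n\ge\min(1,\Box\bot+1/n)$, and $\theta_n$ is valid.

In $A_{1/n}$, however, the assignment $p=1/n$ gives $\Box\psi_n=1-1/(2n)$ and $\Box\bot=1-1/n$. So $\theta_n$ has value $1-1/(2n)<1$. ∎

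### Part (b)

By Theorem 1, any finite set of valid formulas is derivable in KΠ using only rules (J□), (J◇) with $n\le N$, for some $N\ge1$. It therefore suffices to construct, for each $N$, an algebra that satisfies this restricted calculus and refutes a valid formula.

Let $\Lambda=\mathbb Z^{N+1}/\mathbb Z(1,\dots,1)\cong\mathbb Z^N$, and let $e_0,\dots,e_N$ be the images of the unit vectors. Define
$$\|x\|=\sum_i x_i-(N+1)\min_i x_i.$$
This is a well-defined, subadditive, positively homogeneous function from $\Lambda$ to the nonnegative integers. It is $0$ only at $0$, and it is $1$ exactly at the $e_i$.

Order $\Lambda$ as an o-group. Choose $c<0$ with $c+e_i<0$ for all $i$. Put $\kappa=N\|{-c}\|$ and
$$f(x)=\kappa-N\|x-c\|\quad(x\ne c),\qquad f(c)=\kappa-(N+1).$$
Then $f(0)=0$. For $1\le n\le N$,
$$y_1+\dots+y_n=ny\ \Longrightarrow\ \sum_i f(y_i)\le nf(y).\tag{14}$$
For $y\ne c$, this follows from subadditivity and homogeneity. For $y=c$, suppose that exactly $m\ge1$ of the differences $y_i-c$ are nonzero. They sum to zero and $m\le N$, so they cannot all belong to $\{e_0,\dots,e_N\}$. Their total norm is thus at least $m+1$. Now (14) follows from $N(m+1)\ge(N+1)m$.

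Let $G=\Lambda\times_{\rm lex}\mathbb Z$, and put $\Phi(x,z)=(x,z+f(x))$. The map $\Phi$ is increasing and fixes $0$. By (14), for $1\le n\le N$,
$$g_1+\dots+g_n\le ng\ \Longrightarrow\ \sum_i\Phi(g_i)\le n\Phi(g).\tag{15}$$
On $P(G)$, define $\Box g=\Phi(g)$, $\Diamond g=-\Phi(-g)$ and $\Box\bot=\Diamond\bot=\bot$. The base calculus, (M), (M◇) and (N◇) hold, because both operations are monotone maps of a chain that fix its bounds.

Now consider the Jensen rules with $n\le N$. Assignments involving $\bot$ are immediate, since both modalities preserve and reflect $\bot$. So is (J□) with $s=\top$. In the remaining cases, the premises of (J□) and (J◇) say, respectively,
$$\sum_i p_i+\sum_j(-q_j)\le ns\qquad\text{and}\qquad\sum_i p_i+\sum_j(-q_j)\le n(-s).$$
Their conclusions follow from (15).

Finally, by (8) and the soundness of (J□), the formula
$$\Box p_0\cdots\Box p_N\to\Bigl(\Box\bigl((p_0\cdots p_N\to s^{N+1})\to s\bigr)\Bigr)^{N+1}$$
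is valid. Assign $p_i=(c+e_i,0)$ and $s=(c,0)$. Then $p_0\cdots p_N=s^{N+1}$, so the formula would require $\sum_i f(c+e_i)\le(N+1)f(c)$. This is false, since $f(c+e_i)=f(c)+1$. ∎

## 6. Proof of Theorem 3

Order $\mathbb Z^2$ coordinatewise, and take the MV-algebra $[0,e]_G$ with $G=\mathbb Z\times_{\rm lex}\mathbb Z^2$ and $e=(1,\mathbf 0)$. Its elements are $(0,v)$ with $v\ge0$, and $(1,v)$ with $v\le0$. Given monotone, positively homogeneous maps $f_0,f_1:\mathbb Z^2\to\mathbb Z$, define
$$\Box(i,v)=\bigl(i,(f_i(v),f_i(v))\bigr).$$
This operation is monotone and fixes $\bot$ and $\top$.

A nonconstant nondecreasing unary term acts by $(i,v)\mapsto(i,k_iv)$, where $k_i\ge0$ is the slope of its McNaughton function at the endpoint $i$. Hence $\Box$ commutes with all nondecreasing unary terms.

Axiom (K) follows from $\Box x\cdot\Box y\le\Box(x\cdot y)$. This inequality holds provided that $f_1$ is superadditive and
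$$f_0((v+w)^+)\ge f_0(v)+f_1(w)\qquad(v\ge0\ge w).$$
Both choices below meet these conditions, so both algebras satisfy HT.

**Failure of (M).** Take $f_0=f_1=f$, where $f(v)=\min(3v_1,3v_2,v_1+v_2)$. This map is superadditive and satisfies $f(v\wedge0)=f(v)\wedge0$. These properties give (S), since
$$(0,v)\oplus(0,w)=(0,v+w),\qquad(0,v)\oplus(1,w)=(1,(v+w)\wedge0),\qquad(1,v)\oplus(1,w)=\top.$$
But $f(1,2)=f(2,1)=3$ and $f(1,1)=2$. So (M) fails at $(0,(1,2))$ and $(0,(2,1))$.

**Failure of (S).** Take $f_0(v)=v_1$ and $f_1(v)=\min(v_1,v_2)$. Both preserve meets, so (M) holds. For $x=(0,(1,0))$ and $y=(1,(0,-1))$, we have $x\oplus y=y$ and $\Box y<\top$. However, $\Box x\oplus\Box y=\top$. So (S) fails. ∎
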